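\documentclass[11pt,reqno]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gm}{\Gamma}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\newcommand{\LD}{\mathcal{L}}

\begin{document}

\title{Elementary Integration of Holomorphic Lie Algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Laurent-Gengoux, Sti\'enon and Xu
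that a holomorphic Lie algebroid is integrable exactly when its underlying
real Lie algebroid is. The complex structure of the groupoid comes from a
primitive of one closed $1$-form on each source fiber, and its holomorphic
charts are products of flows. Neither Lie's second theorem nor the
Newlander-Nirenberg theorem is used.
\end{abstract}

\tableofcontents

\section{Introduction}

A Lie algebroid need not come from a Lie groupoid. In the real case the
obstructions were determined by Crainic-Fernandes \cite{CF}.
Laurent-Gengoux, Sti\'enon and Xu showed that the holomorphic case brings
no new ones \cite[Theorem~3.17]{LSX}: if $A$ is a holomorphic Lie algebroid,
then any $s$-connected and $s$-simply connected Lie groupoid $\gm$
integrating the underlying real Lie algebroid $A_R$ is a holomorphic Lie
groupoid integrating $A$.

The proofs known to us pass through a general correspondence for
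multiplicative structures. In \cite{LSX}, the almost complex structure of
$A$ is viewed as an automorphism of the tangent Lie algebroid and integrated
by Lie's second theorem. Further applications of that theorem, together
with a study of tangent lifts, show that the result is a tensor without
Nijenhuis torsion. Jotz Lean, Sti\'enon and Xu \cite{JSX} extended the
correspondence to generalized complex structures. Bursztyn-Drummond
\cite{BD} recovered it from their infinitesimal description of all
multiplicative tensors, which they treat as cocycles on Whitney sums of the
tangent and cotangent groupoids. In these approaches, holomorphic charts
are supplied at the end by the Newlander-Nirenberg theorem. This leads to
the following question.

\begin{quote}
\textbf{Problem.}
Can the holomorphic charts of $\gm$ be obtained directly from the
holomorphic sections of $A$?
\end{quote}

We do this in two steps. The complex structure $J$ has to be preserved by
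the right-invariant vector fields of holomorphic sections. Along a single
$s$-fiber, this requirement turns out to be an equation $dF=\beta$, where
$\beta$ is a closed $1$-form with values in a fixed vector space. Solving
it gives $J$ at every point, with no information on how $J$ varies from one
fiber to another. None is needed: in a chart made of flows, $J$ is visibly
the standard complex structure. This shows at once that $J$ is smooth,
squares to $-1$ and is integrable, and the same formula shows that the
multiplication is holomorphic. The tools are flows, the inverse function
theorem, and the exactness of closed $1$-forms on a simply connected
manifold.

Several ingredients have earlier sources. The closest work is \cite{BD}:
the conditions of Definition~\ref{def:compatible} are what the
characterization of multiplicative tensors given there becomes for a
complex structure and holomorphic sections, and the left-invariant tensors
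$\widehat B$ below also appear there. What differs is that we solve these
conditions directly, fiber by fiber. Extending an object from the units
along simply connected $s$-fibers is the usual way to integrate
representations \cite[\S3.2]{GLP} and cocycles \cite{Crainic}. Our charts
are canonical coordinates of the second kind; products of flows were used
to build smooth charts on groupoids by Nistor \cite{Nistor}. Independent
results of Ca\~nez, which we have not seen, are reported in \cite{LSX}.

We use the following conventions. The base and the $s$-fibers of a Lie
groupoid $\gm\toto X$ are Hausdorff and second countable, but $\gm$ need
not be Hausdorff. The product $gh$ is defined when $s(g)=t(h)$, and $X$ is
identified with the submanifold of units. Tangent bundles are real, and
$f_*$ is the differential of a map $f$. A holomorphic vector field is a
real vector field whose flow is holomorphic. We write $J_X$ for the complex
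structure of $X$ and $j$ for multiplication by $i$ in the fibers of $A$.
Sections are always allowed to be local.

\section{Holomorphic Lie algebroids}

\subsection{Underlying real Lie algebroids}\label{sec:real}

A \emph{holomorphic Lie algebroid} consists of a holomorphic vector bundle
$A\to X$, a holomorphic bundle map $\rho:A\to TX$, and a $\CC$-bilinear Lie
bracket on the sheaf of holomorphic sections, such that
$\rho[V,W]=[\rho V,\rho W]$ and $[V,fW]=f[V,W]+(\rho(V)f)W$ for holomorphic
$V$, $W$ and $f$. In particular,
\begin{equation}\label{eq:hol}
\rho j=J_X\rho,\qquad [V,jW]=j[V,W],\qquad \LD_{\rho(V)}J_X=0
\end{equation}
for holomorphic $V$ and $W$.

We recall the two real Lie algebroids that appear in the statement of the
theorem \cite{LSX0}. If $(e_k)$ is a holomorphic frame, then $(e_k,je_k)$
is a real frame made of holomorphic sections. The real Leibniz rule extends
the brackets of these sections uniquely to all smooth sections. By the
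holomorphic Leibniz rule the extension agrees with the given bracket on
all holomorphic sections, so it does not depend on the frame. The defect
$\rho[V,W]-[\rho V,\rho W]$ is tensorial and vanishes on the frame, hence
vanishes; the same argument then applies to the Jacobiator. The result is
the \emph{underlying real Lie algebroid} $A_R$.

The \emph{underlying imaginary Lie algebroid} $A_I$ has anchor $\rho j$ and
bracket $[V,W]_j=[jV,W]+[V,jW]-j[V,W]$. The expression $j[V,W]_j-[jV,jW]$
is tensorial and vanishes on holomorphic sections by Eq.~\eqref{eq:hol}.
Hence $j:A_I\to A_R$ is an isomorphism.

\subsection{Right-invariant vector fields}

From now on, $\gm\toto X$ is an $s$-connected real Lie groupoid with Lie
algebroid $A_R$. Thus $T\gm|_X=TX\oplus A$, with $A=\ker s_*|_X$. Right
multiplication by $g$ gives an injection
\[ r_g:A_{t(g)}\to T_g\gm,\qquad \operatorname{im}r_g=\ker s_*,
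\qquad t_*r_g=\rho. \]
A section $V$ of $A$ defines the vector field
$\rv V(g)=r_g\big(V(t(g))\big)$. It is $t$-related to $\rho(V)$, and
$[\rv V,\rv W]=\rv{[V,W]}$. Being tangent to the $s$-fibers, which are
Hausdorff, $\rv V$ has a well-defined local flow. Let $\varphi^V$ be its
time-one map.

By a \emph{translation} we mean a finite composite $\varphi$ of maps
$\varphi^V$ with $V$ \emph{holomorphic}. By right invariance, $\varphi$ is
defined at $gh$ exactly when it is defined at $g$, and
\begin{equation}\label{eq:trans}
s(\varphi(g))=s(g),\qquad \varphi(gh)=\varphi(g)h.
\end{equation}

\begin{lem}\label{lem:transitive}
Every $g\in\gm$ is the image of the unit $s(g)$ under a translation.
\end{lem}

\begin{proof}
Composites and inverses of translations are translations, so their orbits
partition each $s$-fiber. The fields $\rv V$ with $V$ holomorphic span the
tangent spaces of the fiber, so the orbits are open in it by the inverse
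function theorem. Since the fiber is connected, there is only one orbit.
\end{proof}

\section{Holomorphic Lie groupoids}

A \emph{holomorphic Lie groupoid} is a Lie groupoid whose spaces of arrows
and units are complex manifolds and whose structure maps are holomorphic.
Its holomorphic Lie algebroid is the holomorphic bundle $\ker s_*|_X$, with
anchor $t_*$ and the bracket of right-invariant holomorphic vector fields.
A holomorphic Lie algebroid that arises in this way is \emph{integrable}.

\subsection{The complex structure along a source fiber}

\begin{defn}\label{def:compatible}
A real-linear endomorphism $K$ of $T_g\gm$ is \emph{adapted} if
\[ Kr_g=r_gj\qquad\text{and}\qquad t_*K=J_Xt_*. \]
A family $J=(J_g)_{g\in\gm}$ of adapted endomorphisms is \emph{compatible}
if
\begin{enumerate}
\item $J_x=J_X\oplus j$ on $T_x\gm=T_xX\oplus A_x$, for every unit $x$;
\item $\varphi_*J_g=J_{\varphi(g)}\varphi_*$ for every translation
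$\varphi$ defined at $g$.
\end{enumerate}
\end{defn}

We require neither $J_g^2=-1$ nor any regularity in $g$. Note that
$J_X\oplus j$ is adapted, because $\rho j=J_X\rho$. By
Lemma~\ref{lem:transitive}, there is at most one compatible family. Its
existence rests on the following observation.

\begin{lem}\label{lem:zero}
Let $V$ be a holomorphic section vanishing at $y=t(g)$. Then the
linearization $D\in\End(T_g\gm)$ of $\rv V$ at its zero $g$ commutes with
every adapted endomorphism $K$ of $T_g\gm$.
\end{lem}

\begin{proof}
Writing $V=\sum f_ku_k$ in a real frame, we have
$\rv V=\sum(f_k\circ t)\,\rv{u_k}$ with $f_k(y)=0$. Hence
$D=r_g\,\delta\,t_*$, where $\delta:T_yX\to A_y$ is the derivative of $V$
at its zero $y$. Since $V$ is holomorphic, $\delta$ is complex-linear.
Therefore
\[ KD=r_g\,j\,\delta\,t_*=r_g\,\delta\,J_X\,t_*=DK. \qedhere \]
\end{proof}

\begin{prop}\label{prop:existence}
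If every $s$-fiber has vanishing first de Rham cohomology, then a
compatible family exists.
\end{prop}

\begin{proof}
The conditions involve one $s$-fiber at a time, so fix $P=s^{-1}(x)$. The
flow of $\rv V$ preserves $P$. Hence the Lie derivative
$\LD_V:=\LD_{\rv V}$ acts on sections of $\End(T\gm|_P)$, and
$[\LD_V,\LD_W]=\LD_{[V,W]}$. Throughout, $V$ and $W$ are holomorphic.

\smallskip
\textsl{(1) There is a smooth adapted section $K$ of $\End(T\gm|_P)$.}

Choose over $P$ a left inverse $p$ of the injective bundle map $r$ and a
right inverse $\sigma$ of the surjective bundle map $t_*$. Set
\[ K=r\,j\,p+\sigma J_X(t_*-\rho\,p). \]
Then $Kr=rj$ since $t_*r=\rho$, and $t_*K=J_Xt_*$ since $\rho j=J_X\rho$.

\smallskip
\textsl{(2) Adapted sections differ by functions with values in a fixed
vector space.}

The adapted endomorphisms of $T_g\gm$ form an affine space over the space
$E_g$ of endomorphisms that vanish on $\ker s_*$ and take values in
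$\ker t_*$. Let $E=\Hom_\RR(T_xX,\ker t_*|_x)$, and let
$L_g:t^{-1}(x)\to t^{-1}(t(g))$ be left multiplication by $g\in P$. Then
\[ E\to E_g,\qquad B\mapsto\widehat B(g)=L_{g*}\,B\,s_* \]
is an isomorphism depending smoothly on $g$. By Eq.~\eqref{eq:trans}, we
have $s\circ\varphi=s$ and $\varphi\circ L_g=L_{\varphi(g)}$, so
translations preserve each section $\widehat B$. For a smooth $E$-valued
function $F$ on an open subset of $P$, it follows that
\begin{equation}\label{eq:hat}
\LD_V\widehat F=\widehat{dF(\rv V)}.
\end{equation}

\smallskip
\textsl{(3) There is an $E$-valued $1$-form $\beta$ on $P$ such that}
\begin{equation}\label{eq:beta}
\LD_VK=\widehat{\beta(\rv V)}.
\end{equation}

Since $K$ is adapted and $\rv V$ is $t$-related to $\rho(V)$,
Eq.~\eqref{eq:hol} gives
\[ (\LD_VK)\rv W=\rv{[V,jW]}-\rv{j[V,W]}=0,\qquad
t_*(\LD_VK)=(\LD_{\rho(V)}J_X)\,t_*=0. \]
Thus $(\LD_VK)_g\in E_g$. If $\rv V(g)=0$, then
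$(\LD_VK)_g=K_gD-DK_g$, which is zero by Lemma~\ref{lem:zero}. Hence
$(\LD_VK)_g$ depends only on the vector $\rv V(g)\in T_gP$, and does so
$\RR$-linearly. This defines $\beta$. It is smooth because $TP$ has local
frames made of fields $\rv V$.

\smallskip
\textsl{(4) The form $\beta$ is closed.}

Indeed, $[V,W]$ is holomorphic, so Eqs.~\eqref{eq:hat} and \eqref{eq:beta}
give
\[ \widehat{d\beta(\rv V,\rv W)}=\LD_V\LD_WK-\LD_W\LD_VK-\LD_{[V,W]}K=0. \]

\smallskip
By hypothesis, $\beta=dF$ for some $F:P\to E$. The section
$J=K-\widehat F$ is adapted and satisfies $\LD_VJ=0$ for all $V$, so
translations preserve it. Adding a constant to $F$, we arrange that
$J_x=J_X\oplus j$.
\end{proof}

\subsection{Holomorphic charts}

\begin{prop}\label{prop:charts}
A compatible family $J$ is the complex structure of a holomorphic Lie
groupoid structure on $\gm\toto X$, whose holomorphic Lie algebroid is $A$.
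\end{prop}

\begin{proof}
Consider smooth maps between open subsets of products of $\CC$, $X$ and
$\gm$. Call such a map \emph{$J$-linear} if its differential at each point
intertwines the endomorphisms given by $i$, $J_X$ and $J$. This is a
pointwise condition, stable under composition. By
Definition~\ref{def:compatible}, the target map, the inclusion of the
units and all translations are $J$-linear.

If $e$ is a holomorphic section, then $(z,h)\mapsto\varphi^{ze}(h)$ is
$J$-linear for small $z\in\CC$. In the variable $h$, it is a translation.
As for $z$, the fields $\rv e$ and $\rv{je}$ commute, since
$[e,je]=j[e,e]=0$. So the derivative in $z$ is
$\zeta\mapsto\rv{\zeta e}$, evaluated at $\varphi^{ze}(h)$, and it
intertwines $i$ and $J$ because $J$ is adapted.

\smallskip
\textsl{(1) The atlas.}

Given $g\in\gm$, put $x=s(g)$. Choose a translation $\varphi$ with
$\varphi(x)=g$ and a holomorphic frame $e_1,\dots,e_n$ of $A$ near $x$. For
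small neighborhoods $\Delta$ of $0\in\CC^n$ and $U$ of $x\in X$, define
\[ \Psi:\Delta\times t^{-1}(U)\to\gm,\qquad
\Psi(z,h)=\varphi\circ\varphi^{z_1e_1}\circ\cdots\circ\varphi^{z_ne_n}(h), \]
and let $\chi:\Delta\times U\to\gm$ be its restriction to the units. Both
maps are $J$-linear, and Eq.~\eqref{eq:trans} gives
\begin{equation}\label{eq:chart}
s(\chi(z,y))=y,\qquad \chi(z,t(h))\,h=\Psi(z,h).
\end{equation}
The differential of $\chi$ at $(0,x)$ is the isomorphism
$(\zeta,v)\mapsto\varphi_*\big(v+\sum\zeta_ke_k(x)\big)$. After shrinking
$\Delta$ and $U$, the map $\chi$ is therefore a diffeomorphism onto a
neighborhood of $g$, and it carries the complex structure of
$\Delta\times U$ to $J$. The transition maps between such charts have
complex-linear differentials, so they are holomorphic. Thus $\gm$ is a
complex manifold with complex structure $J$, and $J$-linear maps are
holomorphic.

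\smallskip
\textsl{(2) The structure maps.}

The unit and target maps are $J$-linear, and $s$ is holomorphic by the
first identity in Eq.~\eqref{eq:chart}. Hence the composable pairs form a
complex submanifold $\gm_2\subset\gm\times\gm$. By the second identity, the
multiplication is given in the chart $\chi$ by the holomorphic map $\Psi$.
Finally, $(g,h)\mapsto(gh,h)$ is a holomorphic diffeomorphism from $\gm_2$
onto the complex manifold $\{(k,h)\mid s(k)=s(h)\}$. Its inverse
$(k,h)\mapsto(kh^{-1},h)$ is then holomorphic, and taking $k=s(h)$ shows
that $h\mapsto h^{-1}$ is holomorphic.

\smallskip
\textsl{(3) The Lie algebroid.}

On $\ker s_*|_X=A$ we have $J=j$. If $V$ is a holomorphic section of $A$,
the flow of $\rv V$ preserves $J$. So $\rv V$ is a holomorphic vector field,
and $V=\rv V|_X$ is a holomorphic section of $\ker s_*|_X$. The two
holomorphic structures on this bundle thus share local frames, and
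coincide. The anchor and the bracket are those of $A_R$, which on
holomorphic sections are those of $A$.
\end{proof}

\subsection{The integration theorem}

The two propositions give the theorem of \cite{LSX}, under a slightly
weaker hypothesis on the $s$-fibers.

\begin{thm}\label{thm:main}
Let $A\to X$ be a holomorphic Lie algebroid, and let $\gm\toto X$ be an
$s$-connected Lie groupoid integrating $A_R$. Suppose that $\gm$ is
$s$-simply connected or, more generally, that its $s$-fibers have vanishing
first de Rham cohomology. Then exactly one complex structure on $\gm$ turns
it into a holomorphic Lie groupoid with holomorphic Lie algebroid $A$.

Consequently, if one of $A$, $A_R$ and $A_I$ is integrable, so are the
other two.
\end{thm}

\begin{proof}
Existence follows from Propositions~\ref{prop:existence} and
\ref{prop:charts}. For any complex structure as in the statement, the unit
map, the maps $s$ and $t$, the right multiplications and the fields $\rv V$
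with $V$ holomorphic are all holomorphic. It is therefore a compatible
family, and so is unique.

An integrable real Lie algebroid has an $s$-connected and $s$-simply
connected integration, formed by the universal covers of the components of
the units in the $s$-fibers of any integration
\cite[Proposition~6.6]{MM}. Hence $A$ is integrable if $A_R$ is.
Conversely, if a holomorphic Lie groupoid integrates $A$, then its real Lie
algebroid has the anchor of $A$ and the same bracket on holomorphic
sections, so it is $A_R$. Lastly, $A_I\cong A_R$ by Section~\ref{sec:real}.
\end{proof}

\begin{rmk}
The proof also decides the case of an arbitrary $s$-connected integration
$\gm$ of $A_R$. Replacing $K$ by $K+\widehat F$ changes $\beta$ by $dF$, so
the class $[\beta]\in H^1_{dR}(s^{-1}(x))\otimes E$ does not depend on $K$.
If all these classes vanish, the construction above goes through. If $\gm$
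is a holomorphic Lie groupoid integrating $A$, the choice $K=J$ gives
$\beta=0$. Thus $\gm$ admits such a structure if, and only if, all the
classes $[\beta]$ vanish.
\end{rmk}

Quotients by non-holomorphic families of lattices were used in \cite{LSX}
to show that some hypothesis on the $s$-fibers is needed. We compute the
obstruction in an example of this kind.

\begin{example}
Let $A=X\times\CC$ with zero anchor and bracket, and let
$\lambda:X\to\CC\setminus\{0\}$ be smooth. Let $\gm$ be the bundle of groups
obtained from $X\times\CC$ by identifying $(x,w)$ with $(x,w+\lambda(x))$.
The coordinate $u=w/\lambda(x)$ identifies $\gm$ with $X\times\CC/\ZZ$, whose
product complex structure $K$ is adapted. Locally, $K$ differs from the
product structure in the coordinates $(x,w)$, which translations preserve,
by $\widehat F$ with $F=-2iu\,\bar\partial\lambda$. Hence the period of
$\beta$ around the fiber over $x$ is $-2i\,\bar\partial\lambda(x)$. So $\gm$
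can be made a holomorphic Lie groupoid integrating $A$ precisely when
$\lambda$ is holomorphic.
\end{example}

\end{document}
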